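\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\dirac}[3]{\langle #1|#2|#3\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Resonant Tunneling from Averaging over a Single Site}
\author{Claude}
\date{Autonomous unpublished manuscript}
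\maketitle

\begin{abstract}
We give a short proof of the theorem of Mavi and Schenker that the spin of an Anderson localized particle can oscillate, with an exponentially long period, through tunneling to a distant impurity. The proof starts from the fractional moment bound and averages over the potential at one site. It needs no finite volume operators, level spacing estimates, semi-uniformly localized eigenbases or eigenvalue counting.
\end{abstract}

\section{Introduction}

This note concerns a spin-$1/2$ particle on $\Z^d$ in a strong random potential that is the same for both spin states. An impurity near the origin can flip the spin. Mavi and Schenker \cite{MS} proved that there are states which stay far from the impurity forever, but whose spin reverses almost perfectly at regular, exponentially long intervals. The model thus shows that, for correlated potentials, decay of the Green's function in the graph metric need not imply dynamical localization in that metric. Models with longer range correlations are studied in \cite{MMS}.

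The mechanism is level splitting. On states that are even or odd under spin flip, the Hamiltonian reduces to two rank-one perturbations $H_g$ and $H_{-g}$ of the Anderson model. An eigenvector $\phi$ of $H_g$ localized far from the impurity almost solves the eigenvalue equation for $H_{-g}$. If $\phi$ is close to a single eigenvector $\psi$ of $H_{-g}$, with a slightly different eigenvalue, the two levels beat and the spin oscillates. The difficulty is that the point spectrum is dense, so an approximate eigenvector could be a mixture of many true ones.

We deal with this by fixing a distant site $x$ and scaling $\psi$ so that $\psi(x)=\phi(x)$. The difference $\phi-\psi$ vanishes at $x$, so it does not feel the potential $V_x$. On vectors that vanish at $x$, the Green's function gives a bound for the inverse of $H_{\pm g}-E$ whose best constant is independent of $V_x$. Averaging over $V_x$ then allows us to use the bound when $E$ is an eigenvalue. One application shows that $\phi$ is localized, and a second shows that $\phi-\psi$ is small.

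\subsection{Relation to earlier work}

The only earlier proof we know is that of \cite{MS}. It uses a semi-uniformly localized eigenbasis \cite{DJLS} to count localization centers in boxes, and Minami's estimate \cite{Minami} to separate the eigenvalues of finite volume operators. It then maps the local spectra of $H_g$ and $H_{-g}$ injectively into a common finite set and finds pairs by the pigeonhole principle. That the splitting is non-zero comes from the work of Jak\v si\'c and Last \cite{JL}. Section \ref{sec:pair} replaces all of these steps.

From \cite{MS} we keep the reduction to $H_{\pm g}$, the strategy of pairing eigenvectors with the resulting two-level dynamics, and the resolvent estimate in the Appendix. All are proved again here. Passing from fixed energies to eigenvalues by spectral averaging is an idea of Kotani \cite{Kotani}, Delyon, L\'evy and Souillard \cite{DLS}, and Simon and Wolff \cite{SW}. Freeing one factor from $V_x$ before averaging is also the device in the proof of Minami's estimate by Combes, Germinet and Klein \cite{CGK}. Our argument that the splitting is non-zero adapts the use of boundary values in the cyclicity proofs of \cite{Simon94,JL}.

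\section{Main Results}

Let $H=\gamma\Delta+V$ on $\ell^2(\Z^d)$. Here $\dirac{u}{\Delta}{v}=\delta_{|u-v|,1}$, with $|\cdot|$ the $\ell^1$ norm, and the $V_u$ are independent with a common bounded density $\rho$. The support of $\rho$ may be unbounded. Fix a finitely supported unit vector $\zeta$ and put $D=\ket\zeta\bra\zeta$. The Hamiltonian with spin is
\[
\fh_g \ = \ H\otimes 1+g\,D\otimes\sigma^{(1)} \qquad\text{on } \ell^2(\Z^d)\otimes\C^2,
\]
where $\sigma^{(1)}$ exchanges the spin states $\ket{1}$ and $\ket{-1}$. We write $\ket{\phi,i}=\phi\otimes\ket i$.

Our localization input is the case $s=1/2$ of the fractional moment bound.

\begin{theorem}[Aizenman and Molchanov \cite{AM}]
There is $\gamma_0>0$ such that for each $|\gamma|<\gamma_0$ there are $A<\infty$ and $\mu>0$ with
\begin{equation}\label{fm}
\E\,|\dirac{u}{(H-z)^{-1}}{v}|^{1/2}\ \le\ A\,\e^{-\mu|u-v|},\qquad u,v\in\Z^d,\ z\in\C^+.
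\end{equation}
\end{theorem}

No other property of $\gamma_0$ is used, so it may be taken to be the threshold in \cite{MS}. A \emph{localization center} of $\phi\in\ell^2(\Z^d)$ is a site where $|\phi|$ is largest. Let $\widehat P_\xi$ be the projection onto states, of either spin, supported in $\{u:|u-\xi|<|\xi|/2\}$. The following is Theorem II.5 of \cite{MS}, with an explicit exponent.

\begin{theorem}\label{main}
Let $0<|\gamma|<\gamma_0$ and $\epsilon=\mu/9$. For each real $g\ne0$ there are, almost surely, distinct unit vectors $\phi_k\in\ell^2(\Z^d)$ with localization centers $x_k\to\infty$, energies $\lambda_k$, and finite times $\tau_k>\e^{\epsilon|x_k|}$ such that the following hold.
\begin{enumerate}
\item Whenever $n\in\Z$ and $|t-n\tau_k|<\e^{\epsilon|x_k|/2}$,
\begin{equation}\label{flip}
\bigl\|\e^{-\im t\fh_g}\ket{\phi_k,1}-\e^{-\im t\lambda_k}\ket{\phi_k,(-1)^n}\bigr\|\ <\ \e^{-\epsilon|x_k|}.
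\end{equation}
\item The particle stays near $x_k$:
\begin{equation}\label{stay}
\inf_{t\in\R}\ \bigl\|\widehat P_{x_k}\e^{-\im t\fh_g}\ket{\phi_k,1}\bigr\|\ >\ 1-\e^{-\epsilon|x_k|}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remarks}~
\begin{enumerate}
\item The conditions $g\neq0$ and $\gamma\neq0$ are tacit in \cite{MS}, and are necessary. If either fails, the spin is conserved at every site outside $\supp\zeta$, and \eqref{flip} with $n=1$ contradicts \eqref{stay}.
\item As in \cite{MS}, $\ket{\phi_k,1}+\ket{\phi_k,-1}$ will be an eigenvector of $\fh_g$ with eigenvalue $\lambda_k$, and $\pi/\tau_k$ will be a level splitting.
\end{enumerate}
\end{remarks}

Section \ref{sec:main} derives Theorem \ref{main} from a statement about pairs of eigenvectors, Theorem \ref{pair}, which is proved in Section \ref{sec:pair}. The Appendix extends \eqref{fm} to rank-one perturbations of $H$. Constants $C$ may depend on $d,\rho,\gamma,g,\zeta$, but on nothing else.

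\section{Proof of the main theorem}\label{sec:main}

\subsection{Reduction to rank-one perturbations}

Put $H_g=H+gD$ and $\chi_\pm=(\ket1\pm\ket{-1})/\sqrt2$. Since $\sigma^{(1)}\chi_\pm=\pm\chi_\pm$, the operator $\fh_g$ acts on $\ell^2(\Z^d)\otimes\chi_\pm$ as $H_{\pm g}$. Therefore
\begin{equation}\label{split}
\e^{-\im t\fh_g}\ket{\phi,1}\ =\ \tfrac1{\sqrt2}\bigl(\e^{-\im tH_g}\phi\otimes\chi_+ \ +\ \e^{-\im tH_{-g}}\phi\otimes\chi_-\bigr).
\end{equation}

\subsection{Tunneling between paired eigenvectors}

Choose $y\in\supp\zeta$ with the largest first coordinate. From now on,
\[
a=\mu/3,\qquad x=y+(r,0,\dots,0),\qquad r=1,2,\dots.
\]
For $v\in\supp\zeta$ we have $|x-v|=r+|y-v|$. Thus $y$ is the unique point of $\supp\zeta$ nearest to $x$.

\begin{theorem}\label{pair}
Let $0<|\gamma|<\gamma_0$ and $g\ne0$. There are events $\Omega_r$ with $\bbP(\Omega_r)\to1$ on which one can find a unit vector $\phi$ with $H_g\phi=\lambda\phi$ and a vector $\psi$ with $H_{-g}\psi=\lambda'\psi$ such that
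\begin{gather}
|\phi(u)|\ \le\ Cr^{9}\,|\phi(x)|\,\e^{-2a|u-x|}\qquad(u\in\Z^d),\label{decay}\\
0<|\lambda-\lambda'|\le\e^{-ar},\qquad \|\phi-\psi\|\le\e^{-ar/2}.\label{close}
\end{gather}
\end{theorem}

Such a pair evolves as a two-level system.

\begin{proposition}\label{two}
Let $\phi,\psi,\lambda,\lambda'$ be as in Theorem \ref{pair}. Put $\tau=\pi/|\lambda-\lambda'|$ and $\chi(t)=(\chi_++\e^{\im t(\lambda-\lambda')}\chi_-)/\sqrt2$. For all $t\in\R$ and $n\in\Z$,
\[
\bigl\|\e^{-\im t\fh_g}\ket{\phi,1}-\e^{-\im t\lambda}\phi\otimes\chi(t)\bigr\|\le\sqrt2\,\e^{-ar/2},
\qquad
\bigl\|\chi(t)-\ket{(-1)^n}\bigr\|\le\e^{-ar}|t-n\tau|.
\]
\end{proposition}

\begin{proof}
The operator $\e^{-\im tH_{-g}}-\e^{-\im t\lambda'}$ has norm at most $2$ and annihilates $\psi$. Its value on $\phi$ therefore has norm at most $2\|\phi-\psi\|$, and \eqref{split} gives the first bound. The second holds because $\chi(n\tau)=\ket{(-1)^n}$ and $\|\chi'(t)\|\le|\lambda-\lambda'|$.
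\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\bbP(\limsup_r\Omega_r)\ge\limsup_r\bbP(\Omega_r)=1$, almost surely $\Omega_r$ occurs for infinitely many $r$. Take a large such $r$, and let $\xi$ be a localization center of $\phi$. As $|\phi(\xi)|\ge|\phi(x)|>0$, eq.\ \eqref{decay} gives $|\xi-x|=O(\log r)$. Since $\epsilon=a/3$,
\[
\e^{\epsilon|\xi|}\ =\ \e^{ar/3+O(\log r)}.
\]
In particular $\tau\ge\pi\e^{ar}>\e^{\epsilon|\xi|}$. For $|t-n\tau|<\e^{\epsilon|\xi|/2}$, Proposition \ref{two} bounds the left side of \eqref{flip} by
\[
\sqrt2\,\e^{-ar/2}+\e^{-ar}\e^{\epsilon|\xi|/2}\ <\ \e^{-\epsilon|\xi|}.
\]
Next, $|u-\xi|\ge|\xi|/2$ implies $|u-x|\ge r/3$. By \eqref{decay}, the part of $\phi$ on these sites has norm at most $Cr^9\e^{-ar/2}$. The first bound of Proposition \ref{two} now gives
\[
\inf_t\bigl\|\widehat P_\xi\,\e^{-\im t\fh_g}\ket{\phi,1}\bigr\|\ \ge\ 1-Cr^9\e^{-ar/2}\ >\ 1-\e^{-\epsilon|\xi|}.
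\]
The centers tend to infinity with $r$, so the vectors are distinct along a subsequence.
\end{proof}

\section{Proof of Theorem \ref{pair}}\label{sec:pair}

Write $G_g(z)=(H_g-z)^{-1}$, and let $\nu_g$ be the spectral measure of $\ket x$ for $H_g$. The resolvent identity and \eqref{fm} give
\begin{equation}\label{fmg}
\E\,|\dirac{u}{G_g(z)}{v}|^{1/4}\ \le\ C\,\e^{-\mu|u-v|/4},\qquad z\in\C^+,
\end{equation}
as shown in the Appendix.

\subsection{Vectors that vanish at \boldmath$x$}

Let $K(u,v)=\e^{a|v-x|-2a|u-v|}$. For $E\in\R$, define $M_g(E)$ to be the least constant $M$ such that
\begin{equation}\label{inv}
|f(u)|\ \le\ M\sum_v K(u,v)\,\bigl|[(H_g-E)f](v)\bigr|,\qquad u\in\Z^d,
\end{equation}
for all $f$ in the domain of $H$ with $f(x)=0$. If there is no such constant, put $M_g(E)=\infty$. Because $f(x)=0$, the vector $(H_g-E)f$ does not involve $V_x$. Hence
\begin{center}
\emph{$M_g(E)$ does not depend on $V_x$.}
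\end{center}
It is measurable in $(E,V)$: since $K(u,\cdot)\in\ell^2$, it suffices to test \eqref{inv} on finitely supported $f$ with rational real and imaginary parts.

\begin{lemma}\label{fixed}
For each $E\in\R$ we have $\E\,M_g(E)^{1/4}\le C$, and almost surely
\[
\liminf_{\eta\downarrow0}\|G_g(E+\im\eta)\ket x\|<\infty .
\]
\end{lemma}

\begin{proof}
Let $F(z)=\sup_{u,v}|\dirac{u}{G_g(z)}{v}|/K(u,v)$. Bound the supremum by a sum and use \eqref{fmg} with $\mu=3a$:
\[
\E\,F(z)^{1/4}\ \le\ C\sum_{u,v}\e^{-a(|u-v|+|v-x|)/4}\ \le\ C.
\]
By Fatou's lemma, $F_*=\liminf_{\eta\downarrow0}F(E+\im\eta)$ also satisfies $\E F_*^{1/4}\le C$. The identity $f=G_g(E+\im\eta)[(H_g-E)f-\im\eta f]$ gives
\[
|f(u)|\ \le\ F(E+\im\eta)\sum_vK(u,v)\Bigl(\bigl|[(H_g-E)f](v)\bigr|+\eta|f(v)|\Bigr).
\]
Letting $\eta\downarrow0$ shows that $M_g(E)\le F_*$. The second claim follows from $\|G_g(z)\ket x\|\le CF(z)$.
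\end{proof}

\subsection{Spectral averaging}

We use three classical facts. Let $B$ be self-adjoint, and let $\nu^{(t)}$ be the spectral measure of $\ket x$ for $B+t\ket x\bra x$.
\begin{itemize}
\item[(i)] The measure $\int_\R\nu^{(t)}\,dt$ is Lebesgue measure. See \cite{SW} or \cite[Ch.~11]{SimonTI}.
\item[(ii)] If $\lim_{\eta\downarrow0}\|(B-E-\im\eta)^{-1}\ket x\|<\infty$ for almost every $E$, then $\nu^{(t)}$ is pure point for almost every $t$ \cite{SW}. The limit exists in $[0,\infty]$ by monotonicity.
\item[(iii)] A matrix element $\dirac{f}{(B-z)^{-1}}{f'}$ that is not identically zero on $\C^+$ has a finite non-zero limit at $z=E+\im0$ for almost every $E$. Indeed, it is a linear combination of Herglotz functions, hence a quotient of bounded analytic functions; see \cite[Ch.~2]{Duren}.
\end{itemize}
If $W(E)\ge0$ is a jointly measurable random function that does not depend on $V_x$, then integrating first over $V_x$ and using (i) gives
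\begin{equation}\label{avg}
\E\int W(E)\,\nu_g(dE)\ \le\ \|\rho\|_\infty\int\E\,W(E)\,dE .
\end{equation}

\begin{lemma}\label{select}
With probability at least $1-C/r$, every interval $J\subset[-2r,2r]$ with $\nu_g(J)>0$ contains an eigenvalue $E$ of $H_g$, with an eigenvector $\phi$, such that
\[
M_g(E)\le r^8\,\nu_g(J)^{-4},\qquad \phi(x)\ne0,\qquad \ip\zeta\phi\ne0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{fixed} and Fubini's theorem, $B=H_g$ almost surely satisfies the hypothesis of (ii). Since $V_x$ has a density, $\nu_g$ is almost surely pure point. By \eqref{avg}, Lemma \ref{fixed} and Markov's inequality,
\[
\int_{[-2r,2r]}M_g(E)^{1/4}\,\nu_g(dE)\ \le\ r^2
\]
with probability at least $1-C/r$. In that case each $J$ contains an atom $E$ of $\nu_g$ with $M_g(E)^{1/4}\le r^2/\nu_g(J)$. Let $\phi$ be the projection of $\ket x$ onto the eigenspace of $E$. Then $\phi(x)=\nu_g(\{E\})>0$.

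It remains to show that, almost surely, $\ip\zeta\phi\neq0$ for every atom. Consider
\[
h(z)=\frac{\dirac{\zeta}{G_g(z)}{x}}{\dirac{x}{G_g(z)}{x}},\qquad z\in\C^+ .
\]
Changing $V_x$ multiplies the vector $G_g(z)\ket x$ by a scalar, so $h$ does not depend on $V_x$. No lattice path from $x$ to $\supp\zeta$ is shorter than $r$, and exactly one has length $r$. Thus $\dirac{\zeta}{H_g^n}{x}=0$ for $n<r$, while $\dirac{\zeta}{H_g^r}{x}=\gamma^r\,\overline{\zeta(y)}\ne0$. The numerator of $h$ is therefore asymptotic to $-\gamma^r\,\overline{\zeta(y)}\,z^{-r-1}$ as $z\to\im\infty$, and is not identically zero.

By (iii), the set $N=\{E:h(E+\im0)=0\}$ has Lebesgue measure zero. Taking $W=1_N$ in \eqref{avg} gives $\nu_g(N)=0$ almost surely, so no atom lies in $N$. At an atom, $-\im\eta\,G_g(E+\im\eta)\ket x\to\phi$, and hence $\ip\zeta\phi/\phi(x)=h(E+\im0)\ne0$.
\end{proof}

\subsection{Pairing the eigenvectors}

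\begin{proof}[Proof of Theorem \ref{pair}]
Let $r$ be large. Let $\Omega_r$ be the event that $|V_x|\le r/2$ and that the conclusion of Lemma \ref{select} holds for both $g$ and $-g$. Then $\bbP(\Omega_r)\to1$, and the rest of the argument is deterministic.

\emph{The first eigenvector.} We have $\int E^2\,\nu_g(dE)=V_x^2+2d\gamma^2\le r^2/2$, so $\nu_g([-r,r])\ge1/2$. Lemma \ref{select} provides $\lambda\in[-r,r]$ and a unit eigenvector $\phi$ of $H_g$ with $M_g(\lambda)\le16r^8$ and $\ip\zeta\phi\ne0$. Apply \eqref{inv} to $f=\phi-\phi(x)\ket x$. The vector
\[
(H_g-\lambda)f=-\phi(x)(H_g-\lambda)\ket x
\]
is supported on $|v-x|\le1$, with entries bounded by $Cr|\phi(x)|$. This proves \eqref{decay}. Since $\|\phi\|=1$ and $\supp\zeta$ is at distance $r$ from $x$, it follows that
\begin{equation}\label{size}
|\phi(x)|\ge2r^{-10},\qquad |\ip\zeta\phi|\le Cr^9\e^{-2ar}.
\end{equation}

\emph{Its partner.} Let $J=[\lambda-\e^{-ar},\lambda+\e^{-ar}]$, and note that $(H_{-g}-\lambda)\phi=-2g\ip\zeta\phi\,\zeta$. Splitting $\phi(x)=\ip x\phi$ with the spectral projection of $H_{-g}$ on $J$ gives
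\[
|\phi(x)|\ \le\ \nu_{-g}(J)^{1/2}+\e^{ar}\|(H_{-g}-\lambda)\phi\|\ \le\ \nu_{-g}(J)^{1/2}+Cr^9\e^{-ar}.
\]
By \eqref{size}, $\nu_{-g}(J)\ge r^{-20}$. Lemma \ref{select} now provides $\lambda'\in J$ and an eigenvector $\psi$ of $H_{-g}$ with $M_{-g}(\lambda')\le r^{88}$, $\psi(x)\neq0$ and $\ip\zeta\psi\ne0$. The eigenvalues differ, because
\[
(\lambda-\lambda')\ip\psi\phi\ =\ \dirac{\psi}{(H_g-H_{-g})}{\phi}\ =\ 2g\,\ip\psi\zeta\ip\zeta\phi\ \ne\ 0 .
\]

\emph{The difference.} Scale $\psi$ so that $\psi(x)=\phi(x)$. Then \eqref{inv}, with $-g$ in place of $g$, applies to $f=\phi-\psi$, and
\[
(H_{-g}-\lambda')f\ =\ (\lambda-\lambda')\phi-2g\ip\zeta\phi\,\zeta .
\]
Sum \eqref{inv} over $u$, using $\sum_uK(u,v)\le C\e^{a|v-x|}$. By \eqref{decay} and \eqref{size},
\begin{align*}
\|\phi-\psi\|\ &\le\ Cr^{88}\sum_v\e^{a|v-x|}\Bigl(\e^{-ar}|\phi(v)|+r^9\e^{-2ar}|\zeta(v)|\Bigr)\\
&\le\ Cr^{97}\e^{-ar}\ \le\ \e^{-ar/2}.
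\end{align*}
This completes the proof of \eqref{close}.
\end{proof}

\appendix
\section*{Appendix: Fractional moments for \boldmath$H_g$}

We prove \eqref{fmg}, following the appendix of \cite{MS}. Recall the standard \emph{a priori} bound \cite[Lemma B.1]{ASFH}: for any bounded, self-adjoint, non-random $T$,
\[
\E\,|\dirac{u}{(T+V-z)^{-1}}{v}|^{1/2}\ \le\ C_\rho\qquad(u,v\in\Z^d,\ z\in\C^+).
\]
Taking $T=\gamma\Delta+gD$ gives $\E|\dirac{\zeta}{G_g}{v}|^{1/2}\le C$, while \eqref{fm} gives $\E|\dirac{u}{G_0}{\zeta}|^{1/2}\le C\e^{-\mu|u|}$.

Suppose that $|u|\ge|v|$, so that $|u|\ge|u-v|/2$. The identity $G_g=G_0-gG_0DG_g$ and the Cauchy--Schwarz inequality yield
\begin{align*}
\E|\dirac{u}{G_g}{v}|^{1/4}\ &\le\ \bigl(\E|\dirac{u}{G_0}{v}|^{1/2}\bigr)^{1/2}
+|g|^{1/4}\bigl(\E|\dirac{u}{G_0}{\zeta}|^{1/2}\;\E|\dirac{\zeta}{G_g}{v}|^{1/2}\bigr)^{1/2}\\
&\le\ C\e^{-\mu|u-v|/2}+C\e^{-\mu|u|/2}\ \le\ C\e^{-\mu|u-v|/4}.
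\end{align*}
If $|v|>|u|$, use $G_g=G_0-gG_gDG_0$ in the same way. \qed

\end{document}
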